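# Limit sets, scenery and rigidity of hyperbolic Cantor sets from a single series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the three main theorems of Bedford and Fisher on hyperbolic Cantor sets: exponential approach to the scenery process, maximal smoothness of limit sets, and rigidity in the classes $\mathcal C^{k+\gamma}$, $\mathcal C^\infty$ and $\mathcal C^\omega$. All three come from one series, which converges geometrically in a Banach algebra of Hölder functions. A $\mathcal C^1$ conjugacy on the whole interval is itself smooth and needs no new extension. Equal scaling functions give a smooth diffeomorphism which conjugates the maps on the Cantor sets; an example shows that it cannot always be made to conjugate them on the gaps.

## Introduction

Pick a point of a nonlinear Cantor set $C\subseteq[0,1]$, and magnify to unit length each of the successive pieces of $C$ which contain it. Bedford and Fisher [BF] showed that the resulting pictures approach a stationary process, whose values they call *limit sets*. These sets are as smooth as any set conjugate to $C$, and they can be used to show that $\mathcal C^1$ conjugate $\mathcal C^r$ Cantor sets are $\mathcal C^r$ conjugate. These are the main theorems of [BF], numbered 5.4, 7.4 and 7.5 in the arXiv version, to which all our references are made.

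### Earlier approaches

The subject begins with Sullivan's scaling function [Su]; see [PU] for a textbook account. Sullivan also introduced the device of writing the logarithm of the derivative of a long composition as a sum, to obtain precompactness of the rescaled compositions.

The proof in [BF] has four stages. Bounded distortion gives $\mathcal C^1$ convergence. Precompactness gives subsequential limits of higher derivatives. A further lemma identifies those limits. Finally a conjugacy is assembled gap by gap.

Przytycki and Tangerman [PT] obtain rigidity from estimates on higher derivatives and Whitney's extension theorem. Limit sets reappear as the *limit geometries* of Moreira and Yoccoz [MY]. Convergence of rescaled compositions in the top norm is stated in [PT], and for planar conformal sets in [AM, Lemma 3.1], where it comes from controlling compositions of maps close to the identity.

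The limiting maps are non-stationary versions of the linearizing coordinates of Koenigs and Sternberg [St]. In dimension one such coordinates, and their uniqueness in the class $\mathcal C^1$, are due to Katok and Lewis [KL]; see [Ka]. For analytic systems, the derivative of our series (4) is the function $H_{\mathbf i}$ of Bárány, Kolossváry and Troscheit [BKT]. Improving a conjugacy by magnifying it is also an old idea; compare [SS].

### Summary of results

The objects we use are therefore known, and what we offer is a shorter argument. Its main step, Lemma 2.2, is an induction in which one differentiates once and multiplies three elements of a Banach algebra. It yields a single inequality, for finite and infinite words together, which contains the existence, smoothness and Hölder dependence of the limits and the rate of convergence. The conjugacy is then given by a formula. We need no formula for higher derivatives of a long composition, no subsequences, no extension theorem and no gluing.

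Theorems 4.1, 5.2 and 5.3 below give Theorems 5.4, 7.4 and 7.5 of [BF]. One clause needs a correction. Under hypothesis (b) of Theorem 7.5, equality of scaling functions, the conjugacy equation can in general hold only on the Cantor set (Example 5.4). We prove it there, and we prove it on the whole interval in every case where that is possible.

## §1 Hyperbolic Cantor sets and ratio Cantor sets

### §1.1 Sets, conjugacies and measures

Let $I=[0,1]$. The symbol $r$ stands for $\infty$, for $\omega$, or for $k+\gamma$ with $k\ge1$ and $0<\gamma\le1$; the last means that the $k$th derivative is $\gamma$-Hölder. We use the elementary facts that the $\mathcal C^r$ diffeomorphisms of $I$ form a group, and that the logarithm of a positive function is as smooth as the function.

Let $\varphi_0,\varphi_1:I\to I$ be $\mathcal C^r$ maps with positive derivative and
$$0=\varphi_0(0)<\varphi_0(1)<\varphi_1(0)<\varphi_1(1)=1 .$$
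For a word $w=w_1\dots w_n$ of length $|w|=n\geq 0$, put $\varphi_w=\varphi_{w_1}\circ\dots\circ\varphi_{w_n}$ and $I_w=\varphi_w(I)$. Let $G$ be the gap between $I_0$ and $I_1$, and $G_w=\varphi_w(G)$. We assume that for some $c\ge1$ and $0<\beta<1$,
$$D\varphi_w\le c\beta^{|w|}\qquad\text{for all }w. \tag{1}$$
Then $C=\bigcap_n\bigcup_{|w|=n}I_w$, with the map $S:I_0\cup I_1\to I$ whose inverse branches are the $\varphi_i$, is a **hyperbolic $\mathcal C^r$ Cantor set**. Its **coding** $\pi:\Sigma^+=\{0,1\}^{\mathbb N}\to C$ sends $x$ to the point of $\bigcap_n I_{x_0\dots x_n}$.

Objects belonging to a second such set will carry a hat. Let $X$ be $I$ or $C$. An increasing diffeomorphism $h$ of $I$ is a **conjugacy on $X$** if
$$h\circ\varphi_i=\hat\varphi_i\circ h\quad\text{on }X,\qquad i=0,1.$$
For $X=I$ this says that $h\circ S=\hat S\circ h$ on $I_0\cup I_1$, and we call $h$ a **full** conjugacy. For $X=C$ it is equivalent to $h\circ\pi=\hat\pi$.

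Let $d$ be the Hausdorff dimension of $C$, and $\mu$ the restriction to $C$ of Hausdorff measure $\mathcal H^d$. We use the following classical facts only for the assertions about measures (see [Be], [PU]):

- $0<d<1$ and $0<\mu(C)<\infty$.
- $\mu$ is equivalent to an ergodic $S$-invariant probability $\nu$, the Gibbs measure.
- $\mathcal H^d(fA)=\int_A|Df|^d\,d\mu$ for Borel $A\subseteq C$ and $\mathcal C^1$ embeddings $f:I\to\mathbb R$.

### §1.2 The dual Cantor set and ratio sets

The **dual Cantor set** $\Sigma^-$ consists of the left-infinite words $y=\dots y_{-2}y_{-1}$. Let $\Omega$ be the union of $\Sigma^-$ with the finite words, which we now also index from the right. For $n\le|y|$ write $y|n=y_{-n}\dots y_{-1}$. For $y\neq z$ put $d_\beta(y,z)=\beta^n$, where $n$ is the length of their longest common ending. This makes $\Omega$ a compact metric space, in which $y|n\to y$ for $y\in\Sigma^-$.

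Suppose $R$ assigns to each point of $\Sigma^-$ three positive numbers with sum one. Given $y\in\Sigma^-$, start from $I^y_\emptyset=I$, and cut each $I^y_w$ into a left interval $I^y_{w0}$, a gap, and a right interval $I^y_{w1}$, in the proportions $R(yw)$. The **ratio Cantor set** of $R$ at $y$ is $\bigcap_n\bigcup_{|w|=n}I^y_w$.

## §2 Statement of the problem; the series

For a finite word $w$, the piece $C\cap I_w$ magnified to unit length is $\Phi^w(C)$, where
$$\Phi^w(t)=\frac{\varphi_w(t)-\varphi_w(0)}{\varphi_w(1)-\varphi_w(0)} .$$
The problem is to extend $w\mapsto\Phi^w$ to infinite words without losing smoothness.

Write $[u]_\gamma$ for the least $\gamma$-Hölder constant of $u$, and give $\mathcal C^{m+\gamma}(I)$, $m\ge0$, the norm
$$\|u\|_m=\sum_{j=0}^m\frac{\sup|D^ju|+[D^ju]_\gamma}{j!}.$$
By Leibniz' rule $\|uv\|_m\le\|u\|_m\|v\|_m$, so this space is a Banach algebra. In particular, by its power series, $u\mapsto e^u$ is bounded and Lipschitz on bounded sets. Put $u^\circ=u-u(0)$. Since $\sup|u^\circ|$ and $[u^\circ]_\gamma$ are at most $\sup|Du|$,
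$$\|u^\circ\|_m\le3\|Du\|_{m-1}\qquad(m\ge1). \tag{2}$$
The letter $K$ denotes positive constants, which may change from line to line but never depend on words.

**Theorem 2.1.** *Let $C$ be a hyperbolic $\mathcal C^r$ Cantor set. The family $\Phi^w$ extends to a family of $\mathcal C^r$ diffeomorphisms $\Phi^y$ of $I$, $y\in\Omega$, with $K^{-1}\le D\Phi^y\le K$. Whenever $C$ is of class $\mathcal C^{k+\gamma}$,*
$$\|\Phi^y-\Phi^z\|_k\le K\,d_\beta(y,z)^\gamma\qquad\text{for all }y,z\in\Omega. \tag{3}$$

Put $g_i=\log D\varphi_i$, and consider for $y\in\Omega$ the series
$$U^y=\sum_{0\le j<|y|}\bigl(g_{y_{-j-1}}\circ\varphi_{y|j}\bigr)^\circ . \tag{4}$$
For a finite word $w$, the chain rule says that
$$D\varphi_w=D\varphi_w(0)\,e^{U^w}. \tag{5}$$
We need two lemmas to sum the series; the second is used only when $r=\omega$.

**Lemma 2.2.** *Let $C$ be of class $\mathcal C^{k+\gamma}$, and let $0\le m\le k-1$. For each $u\in\mathcal C^{m+\gamma}(I)$ there is a $K$ such that*
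$$\|(u\circ\varphi_w)^\circ\|_m\le K\beta^{\gamma|w|}\qquad\text{for all finite }w.$$

*Proof.* By (1), $[u\circ\varphi_w]_\gamma\le[u]_\gamma(c\beta^{|w|})^\gamma$. The same quantity bounds $\sup|(u\circ\varphi_w)^\circ|$, which settles $m=0$.

Let $m\ge1$ and assume the lemma for $m-1$. By (5),
$$D(u\circ\varphi_w)=D\varphi_w(0)\cdot e^{U^w}\cdot(Du\circ\varphi_w).$$
We estimate the three factors in the norm $\|\cdot\|_{m-1}$.

- The first is a constant, at most $c\beta^{|w|}$.
- The second is bounded uniformly in $w$. Indeed the inductive hypothesis for $g_0$ and $g_1$ dominates (4) by a geometric series.
- The third equals $(Du\circ\varphi_w)^\circ+Du(\varphi_w(0))$, and is bounded by the inductive hypothesis for $Du$.

So the product has norm at most $K\beta^{|w|}\le K\beta^{\gamma|w|}$, and (2) completes the induction. ∎

**Lemma 2.3.** *If $C$ is of class $\mathcal C^\omega$, the terms of (4) are holomorphic on a fixed complex neighborhood of $I$, and the series converges uniformly there.*

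*Proof.* Let $V_\rho$ be the open $\rho$-neighborhood of $I$ in $\mathbb C$; it is convex. Choose $\rho$ and $M$ so that $\varphi_i$ and $g_i$ are holomorphic on $V_\rho$, with $|Dg_i|\le M$. Choose $\delta>0$ with $2c\delta\le\rho$ and $2cM\delta/(1-\beta)\le\log2$. We claim that every $\varphi_w$ is holomorphic on $V_\delta$, with
$$|D\varphi_w|\le2c\beta^{|w|}.$$

This holds for the empty word. Assume it for all words $v$ shorter than $w$. Given $\zeta\in V_\delta$, take $t\in I$ with $|\zeta-t|<\delta$. Then
$$|\varphi_v(\zeta)-\varphi_v(t)|<2c\beta^{|v|}\delta\le\rho ,$$
so $\varphi_v(V_\delta)\subseteq V_\rho$. Hence $\varphi_w$ and $U^w$ are holomorphic on $V_\delta$, identity (5) holds there, and
$$|U^w(\zeta)-U^w(t)|\le\sum_{j\ge0}2cM\beta^j\delta\le\log2 .$$
Thus $|D\varphi_w(\zeta)|\le2D\varphi_w(t)\le 2c\beta^{|w|}$, which proves the claim.

The $j$th term of (4) now has derivative at most $2cM\beta^j$ on $V_\delta$ and vanishes at $0$. Uniform convergence follows. ∎

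*Proof of Theorem 2.1.* Let $C$ be of class $\mathcal C^{k+\gamma}$. By Lemma 2.2, the $j$th term of (4) has $\|\cdot\|_{k-1}$-norm at most $K\beta^{\gamma j}$. So the series converges in that norm, and $\|U^y\|_{k-1}\le K$. If $y$ and $z$ have the same last $n$ letters, their series have the same first $n$ terms, and therefore $\|U^y-U^z\|_{k-1}\le K\beta^{\gamma n}$. Define
$$\Phi^y(t)=\int_0^te^{U^y}\Big/\int_0^1e^{U^y}.$$
For finite words this is the earlier map, by (5). It is a $\mathcal C^{k+\gamma}$ diffeomorphism with $K^{-1}\le D\Phi^y\le K$. The map $U\mapsto e^U/\int_0^1e^U$ is Lipschitz on bounded sets of real functions in $\mathcal C^{k-1+\gamma}(I)$, so (2) gives (3).

The definition of $\Phi^y$ does not involve $k$, which settles $r=\infty$. For $r=\omega$, Lemma 2.3 shows that $U^y$, and hence $\Phi^y$, is analytic. ∎

## §3 The scaling function and the limit sets

Put $C^y=\Phi^y(C)$ and $S^y=\Phi^y\circ S\circ(\Phi^y)^{-1}$. For $y\in\Sigma^-$ these are the **limit sets** of $C$, with their maps. Condition (1) survives conjugation, with a new $c$. So $(C^y,S^y)$ is a hyperbolic $\mathcal C^r$ Cantor set, with coding $\Phi^y\circ\pi$.

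For finite $w$ let $R(w)=(|I_{w0}|,|G_w|,|I_{w1}|)/|I_w|$.

**Proposition 3.1** (compare [Su], [BF]). *For $y\in\Sigma^-$ the limit $R(y)=\lim_nR(y|n)$ exists and has positive entries. The intervals of the ratio Cantor set of $R$ at $y$ are $I^y_w=\Phi^y(I_w)$. In particular $C^y$ is that ratio set, and $\Phi^y\circ\pi$ is determined by $R$ and $y$.*

The function $R$ on $\Sigma^-$ is Sullivan's **scaling function**.

*Proof.* For finite $v$, the map $\Phi^v$ is $\varphi_v$ followed by an affine map. So the intervals
$$\Phi^v(I_{w0}),\qquad\Phi^v(G_w),\qquad\Phi^v(I_{w1})$$
divide $\Phi^v(I_w)$ in the proportions $R(vw)$. Take $v=y|n$ and let $n\to\infty$. By (3) the limit $R(yw)$ exists, and gives the proportions of the corresponding three intervals for the diffeomorphism $\Phi^y$. Induction on $|w|$ now gives $\Phi^y(I_w)=I^y_w$. ∎

## §4 The scenery process

As in [BF], we compare $C^y$ and $C^z$ in three ways: by the $\mathcal C^1$ distance $d_C=\|\Phi^y-\Phi^z\|_{\mathcal C^1}$ of their parametrizations, by the Hausdorff distance $d_H$, and by the **measure metric**
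$$d_M(A,B)=\sum_{j\ge1}2^{-j}\,\bigl|\mathcal H^d(A\cap E_j)-\mathcal H^d(B\cap E_j)\bigr| ,$$
where $E_1,E_2,\dots$ lists the dyadic subintervals of $I$.

For $x\in\Sigma^+$, let $C_{n,x}=C^{x_0\dots x_{n-1}}$ be the magnified piece of level $n$ containing $\pi(x)$. Let $\sigma$ be the shift on $\Sigma=\Sigma^-\times\Sigma^+$, and for $\underline x=(y,x)$ put $C(\underline x)=C^y$. The **scenery process** is the sequence
$$C(\sigma^n\underline x)=C^{yx_0\dots x_{n-1}}.$$

**Theorem 4.1 (scenery).** *Let $C$ be a hyperbolic $\mathcal C^{1+\gamma}$ Cantor set. If $y,z\in\Omega$ have the same last $n$ letters, then*
$$d_H(C^y,C^z)\le d_C(C^y,C^z)\le K\beta^{\gamma n},\qquad d_M(C^y,C^z)\le K\beta^{\gamma dn}.$$
*In particular, for every $x$ and every $\underline x$ with future $x$, these bounds hold for the distances between $C_{n,x}$ and $C(\sigma^n\underline x)$. Moreover $C^{y|n}\to C^y$ exponentially fast for $y\in\Sigma^-$, and the limit sets form a compact family, Hölder continuous in $y$.*

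*Proof.* The inequality $d_H\le d_C$ is immediate, and the bound on $d_C$ follows from (3). Only $d_M$ remains.

First, $\mu(J)\le K|J|^d$ for every interval $J$. This is trivial if $J\cap C$ has at most one point. Otherwise take the longest $w$ with $J\cap C\subseteq I_w$; then $J\supseteq G_w$. Since $D\varphi_w=|I_w|\,D\Phi^w$ is comparable to $|I_w|$,
$$\mu(J)\le\mathcal H^d(\varphi_wC)\le K|I_w|^d\le K|G_w|^d\le K|J|^d .$$

Now put $\varepsilon=d_C(C^y,C^z)$. For an interval $E\subseteq I$,
$$\mathcal H^d(C^y\cap E)=\int_{(\Phi^y)^{-1}E}(D\Phi^y)^d\,d\mu .$$
On replacing $y$ by $z$, the bounded integrand changes by at most $\varepsilon^d$. Each endpoint of the domain moves by at most $K\varepsilon$, since the derivatives are bounded below. So the integral changes by at most $K\varepsilon^d$, uniformly in $E$. ∎

**Corollary 4.2.** *Under the invariant extension of $\nu$ to $\Sigma$, the scenery process is stationary and ergodic. For $\mu$-almost every point $\pi(x)$, the sequence $(C_{n,x})_n$ is generic for it.*

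*Proof.* The natural extension of an ergodic measure is ergodic, which gives the first statement. The family $\mathcal K=\{C^y:y\in\Omega\}$ is compact in each of the three metrics, so a continuous function on $\mathcal K^{\mathbb N}$ is uniformly continuous. By Theorem 4.1, its time averages along $(C_{n,x})$ and along $(C(\sigma^n\underline x))$ have the same limits. Apply Birkhoff's theorem to a countable dense set of such functions, and use the equivalence of $\mu$ and $\nu$. ∎

## §5 Highest smoothness, and rigidity

Let $(C,S)$ and $(\hat C,\hat S)$ be hyperbolic Cantor sets, possibly of different smoothness, and let $y\in\Sigma^-$.

**Lemma 5.1.**

(i) *If $h$ is a $\mathcal C^1$ conjugacy on $X$, where $X=I$ or $X=C$, then $\hat\Phi^y\circ h=\Phi^y$ on $X$, and $\hat R=R$.*

(ii) *If $\hat R=R$, then $\hat\Phi^y\circ\hat\pi=\Phi^y\circ\pi$.*

*Proof.* (i) We have $\hat\varphi_w\circ h=h\circ\varphi_w$ on $X$, and $h$ fixes the points $0,1\in X$. So for $t\in X$ the mean value theorem gives $\xi,\eta\in I_w$ with
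$$\hat\Phi^w(h(t))=\frac{h(\varphi_w(t))-h(\varphi_w(0))}{h(\varphi_w(1))-h(\varphi_w(0))}=\frac{Dh(\xi)}{Dh(\eta)}\,\Phi^w(t).$$
Take $w=y|n$ and let $n\to\infty$. The quotient of derivatives tends to $1$, because $\log Dh$ is uniformly continuous. This proves the identity. Evaluating it at the endpoints of $G$ gives $\hat R(y)=R(y)$.

(ii) This is the last assertion of Proposition 3.1. ∎

**Theorem 5.2 (highest smoothness).** *Let $(C,S)$ be a hyperbolic $\mathcal C^{1+\gamma}$ Cantor set. Each limit set $(C^y,S^y)$ lies in its $\mathcal C^{1+\gamma}$ conjugacy class. If some hyperbolic $\mathcal C^r$ Cantor set $(\hat C,\hat S)$ is fully $\mathcal C^1$ conjugate to $(C,S)$, then every $(C^y,S^y)$ is of class $\mathcal C^r$.*

*If $\hat C$ merely has the same scaling function as $C$, then $C^y$ is still a hyperbolic $\mathcal C^r$ Cantor set, for a map which agrees with $S^y$ on $C^y$.*

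*Proof.* The conjugacy in the first statement is $\Phi^y$. By Theorem 2.1, $(\hat C^y,\hat S^y)$ is of class $\mathcal C^r$. If $h$ is a full $\mathcal C^1$ conjugacy, then $\Phi^y=\hat\Phi^y\circ h$, so $(C^y,S^y)=(\hat C^y,\hat S^y)$. If only $\hat R=R$, then $C^y$ and $\hat C^y$ are the same set with the same coding, and $\hat S^y$ is the required map. ∎

**Theorem 5.3 (rigidity).** *Let $(C,S)$ and $(\hat C,\hat S)$ be hyperbolic $\mathcal C^r$ Cantor sets, where $r=k+\gamma$, $\infty$ or $\omega$. Fix $y\in\Sigma^-$. Then*
$$h^y=(\hat\Phi^y)^{-1}\circ\Phi^y$$
*is a $\mathcal C^r$ diffeomorphism of $I$, and the following hold.*

(a) *Any full $\mathcal C^1$ conjugacy equals $h^y$, and so is of class $\mathcal C^r$. Any $\mathcal C^1$ conjugacy on $C$ agrees with $h^y$ on $C$.*

(b) *If the scaling functions agree, then $h^y\circ\pi=\hat\pi$, so $h^y$ is a $\mathcal C^r$ conjugacy on $C$. It is a full conjugacy whenever a full $\mathcal C^1$ conjugacy exists, and always when $r=\omega$.*

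*Proof.* The smoothness of $h^y$ comes from Theorem 2.1. Part (a) is Lemma 5.1(i). The first sentence of (b) is Lemma 5.1(ii), and the next claim follows from (a). If $r=\omega$, the analytic maps $h^y\circ\varphi_i$ and $\hat\varphi_i\circ h^y$ agree on the infinite compact set $C$, and hence on $I$. ∎

In case (b), $h^y$ always becomes a full conjugacy if $\hat S$ is redefined off $\hat C$ as $h^y\circ S\circ(h^y)^{-1}$. Some such change can be necessary.

**Example 5.4.** Let $\varphi_0(t)=\hat\varphi_0(t)=t/3$ and $\varphi_1(t)=(t+2)/3$. Let $\hat\varphi_1=\varphi_1+b$, where $b\ne0$ is a $\mathcal C^\infty$ function supported in $(1/3,2/3)$ with $|Db|<1/3$. The two systems agree on the middle-third set. So they have the same intervals $I_w$, the same Cantor set and the same scaling function.

A full $\mathcal C^1$ conjugacy would satisfy $h(t)=3^nh(3^{-n}t)\to Dh(0)\,t$. It would therefore be the identity, forcing $b=0$. Thus Lemma 7.3 and Theorem 7.5(b) of [BF] fail if they are read as asserting a full conjugacy.

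### Concluding remark: the exponent for the measure metric

Theorem 5.4 of [BF] asserts an exponential rate, which Theorem 4.1 supplies in all three metrics. The auxiliary Theorem 5.3 of [BF] also states the Hölder exponent $\gamma$ for $d_M$, where we obtain $\gamma d$. The smaller exponent cannot be improved in general.

Take $\varphi_0(t)=t/2$ and $\varphi_1(t)=3/4+t/3-t^2/12$, with $\beta=1/2$ and $\gamma=1$. Let $y=\dots000$ and $z=y10^n$, so that $d_\beta(y,z)=2^{-n}$. Then $\Phi^y$ is the identity, and
$$\Phi^z(t)=t+\frac{s\,t(1-t)}{1-s},\qquad s=2^{-n-2}.$$
Let $J$ be the largest of the intervals $I_{01\dots1}$ with $|J|\le s/8$. Its right endpoint is $1/2$, and $|J|\ge s/48$ because $D\varphi_1\ge1/6$. The formula shows that $\Phi^z(J)\subseteq E=[1/2,5/8]$, so $\mathcal H^d(C^z\cap E)\ge K^{-1}s^d$. But $C^y\cap E$ is a single point. Hence $d_M(C^y,C^z)\ge K^{-1}d_\beta(y,z)^d$.
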